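# A 13.65-Approximation for Lower-Bounded Facility Location

Claude

*Autonomous unpublished manuscript*

**Abstract.** In lower-bounded facility location, every open facility must serve a prescribed minimum number of clients. For uniform lower bounds we give a deterministic 13.65-approximation, improving the ratio 82.6 of Ahmadian and Swamy. The algorithm runs local search on an auxiliary potential and then closes facilities greedily. For non-uniform lower bounds, a separate algorithm gives a 50-approximation, improving Li's ratio of 4000.

## 1. Introduction

An instance of lower-bounded facility location (LBFL) has a set $\mathcal F$ of $m$ facilities, a set $J$ of $n$ clients, and a metric $d$ on $\mathcal F\cup J$, with zero distances allowed. Facility $i$ has an opening cost $f_i\ge0$ and an integer lower bound $B_i$. All data are rational. A solution opens some facilities and assigns every client to one of them, so that each open $i$ receives at least $B_i$ clients. The goal is to minimize opening cost plus total connection distance.

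We consider feasible instances and assume, without loss of generality, that $1\le B_i\le n$. An instance is *uniform* if $B_i=M$ for all $i$.

**Previous results.** Karger and Minkoff [10] and Guha, Meyerson and Munagala [8] introduced LBFL and gave algorithms that violate the lower bounds. For uniform instances, Svitkina [16] gave a 448-approximation, and Ahmadian and Swamy [1] improved the ratio to 82.6. For general instances, Li [13] gave a 4000-approximation. To our knowledge, 82.6 and 4000 are the best previous ratios.

**New results.** Let $F^*$ and $C^*$ be the opening and connection costs of an optimal solution.

**Theorem 1.** *For uniform LBFL, a deterministic polynomial-time algorithm finds a feasible solution of cost at most $10.01F^*+13.65C^*$.*

**Theorem 2.** *For general LBFL, a deterministic polynomial-time algorithm finds a feasible solution of cost at most $22.75F^*+49.82C^*$.*

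The proof of Theorem 1 (Sections 2–5) is self-contained. Its local search uses moves of large constant size, and we have not optimized the running time. Theorem 2 (Section 6) uses two published algorithms, whose guarantees are stated there.

**Approach and credit.** Local search on the true LBFL objective, with add, delete and swap moves, has unbounded locality gap [1]. We instead use non-oblivious local search in the sense of [11]. Our potential gives a large weight to the distances from clients to their nearest open facilities, and a small weight to the cost of meeting the lower bounds. The latter cost can be large at a local optimum. A greedy second stage reduces its contribution to a logarithmic term.

The view of a closed facility as a supply of clients is due to Svitkina [16]. Our analysis uses multi-swaps [2] and the nearest-facility map of [9]. It also adapts path decompositions and the special treatment of "light" facilities from capacitated local search [6, 12]. The second stage is a deletion analogue of greedy augmentation [4, 7].

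Theorem 2 follows Li's outline [13], with a choice of facilities at each location and Svitkina's rounding on a nearest-neighbor forest. The improvement comes from using well-separated locations, obtained by filtering as in [5], and from leaving the clients unaggregated.

**Notation.** Fix an optimal solution with open set $O$. Let $J_o$ be the set of clients it assigns to $o\in O$, and let $c_j$ be the connection cost of client $j$ in it. Write $f(S)=\sum_{i\in S}f_i$ and $d(x,S)=\min_{i\in S}d(x,i)$.

## 2. The algorithm for uniform lower bounds

Call $S\subseteq\mathcal F$ *feasible* if $1\le |S|\le n/M$. Give each facility $M$ *slots*, located at that facility. A *filling* of $S$ matches all slots of $S$ to distinct clients, and its cost is the total length of the matching. For feasible $S$, define:

- $D(S)=\sum_j d(j,S)$;
- $T(S)$, the minimum cost of a filling of $S$;
- $C(S)$, the minimum connection cost of an LBFL solution opening exactly $S$;
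- $E(S)=C(S)-D(S)\ge0$, the *excess* of $S$.

Both $T$ and $C$ can be computed by minimum-cost flow, and $T(S)\le C(S)$. Put $\varepsilon=10^{-4}$ and
$$\Phi(S)=102f(S)+13D(S)+T(S).$$

**Stage 1.** Start with any single facility. While there is a feasible $S'$ with $|S'\setminus S|\le68$, $|S\setminus S'|\le68$ and $\Phi(S')<(1-\frac{\varepsilon}{4m})\Phi(S)$, replace $S$ by $S'$.

**Stage 2.** While $|S|\ge2$ and some $s\in S$ has $C(S-s)<C(S)$, close such an $s$ minimizing
$$\frac{D(S-s)-D(S)}{C(S)-C(S-s)}.$$
Return $S$ with an optimal assignment.

After scaling the data to integers, $\Phi$ is a nonnegative integer that decreases geometrically in Stage 1. Stage 2 has at most $m$ steps. So the running time is polynomial.

We use the following notation for any feasible $S$ under discussion. Put $d_j=d(j,S)$ and $r_o=d(o,S)$. Let $\pi(o)$ be a facility of $S$ nearest to $o\in O$, with $\pi(o)=o$ if $o\in S$. The members of $A=\pi(O)$ are *anchors*, and $L=S\setminus A$. For $j\in J_o$, the triangle inequality gives
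$$r_o\le c_j+d_j,\qquad d_j\le d(j,\pi(o))\le c_j+r_o\le d_j+2c_j. \tag{1}$$

## 3. Analysis of Stage 2

**Lemma 3.** *Every feasible $S$ satisfies*
$$\sum_{s\in L}[D(S-s)-D(S)]\le2C^*,\qquad \sum_{s\in L}[C(S-s)-C(S)]\le2C^*-E(S).$$

*Proof.* At most one of these deletions increases the distance of a given client $j$. By (1), the increase is at most $2c_j$. This proves the first inequality.

For the second, let $\sigma$ be an optimal assignment for $S$, and put $\sigma'(j)=\pi(o)$ for $j\in J_o$. By (1), $\sigma'$ costs at most $D(S)+2C^*$. Form a directed multigraph on $S$ with one arc $\sigma(j)\to\sigma'(j)$ per client, of weight $d(j,\sigma'(j))-d(j,\sigma(j))$. The total weight is at most $2C^*-E(S)$. Anchors have indegree at least $M$, and vertices of $L$ have indegree zero.

Decompose the arcs into cycles and paths, each path starting at a vertex whose outdegree exceeds its indegree. Reassigning the clients along one cycle, or along one path starting at an anchor, keeps $\sigma$ feasible. Those cycles and paths therefore have nonnegative weight.

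Reassigning along all paths starting at $s\in L$ empties $s$ and decreases no other load. So their total weight is at least $C(S-s)-C(S)$. Summing over $s\in L$ completes the proof. ∎

**Lemma 4.** *Let $0<\lambda\le1$. Started from $S_0$, Stage 2 returns a solution of cost at most*
$$f(S_0)+D(S_0)+\lambda E(S_0)+2C^*\ln(1/\lambda).$$

*Proof.* Let $\psi(z)=\int_0^z\min\{1,2C^*/t\}\,dt$. We claim that $D+\psi(E)$ never increases.

Suppose a step increases $D$ by $x\ge0$ and decreases $C$ by $y>0$. It then decreases the excess from $E$ to $E-x-y$. If $E>2C^*$, Lemma 3 shows that an improving deletion exists and that the chosen one has $x/y\le2C^*/(E-2C^*)$. Equivalently, $x\le(2C^*/E)(x+y)$. Hence in all cases
$$x\le\min\{1,2C^*/E\}(x+y)\le\psi(E)-\psi(E-x-y),$$
which proves the claim.

At termination $E\le2C^*$, so $C=D+\psi(E)$. The opening cost never increases. Finally, the tangent to the concave function $\psi$ at $2C^*/\lambda$ gives $\psi(z)\le\lambda z+2C^*\ln(1/\lambda)$. This inequality is trivial if $C^*=0$. ∎

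## 4. An exchange lemma

To analyze Stage 1, we must open groups of optimal facilities and find clients for their slots. This section shows how to do so without closing any facility of $L$ too often. Randomness is used only in the analysis.

Fix a feasible $S$. For each anchor $a$, let $O_a=\pi^{-1}(a)$ and choose a *proxy* $o_a\in O_a$, with $o_a=a$ if $a\in O$. The other members of $O$ are *terminals*. They form a set $Q$ disjoint from $S$.

Partition $Q$ into *batches*, allowing empty batches. Give each batch $g$ a center $z_g$ such that
$$\rho_o:=d(o,z_g)\le r_o\qquad\text{for all }o\in g.$$
Section 5 specifies these choices.

**Lemma 5.** *There are random sets $Z_g\subseteq L$ with $|Z_g|\le|g|$ such that $S_g=(S\setminus Z_g)\cup g$ is always feasible, $q_s:=\sum_g\Pr[s\in Z_g]\le3$ for all $s\in L$, and*
$$\begin{aligned}
&\sum_g\mathbb E[T(S_g)-T(S)]+\sum_{s\in L}(3-q_s)[T(S-s)-T(S)]\\
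&\qquad\le4C^*-E(S)+2M\sum_{a\in A}r_{o_a}+M\sum_{o\in Q}\rho_o .
\end{aligned}\tag{2}$$

*Proof.* **Step 1: two matchings.** The *old* matching is an optimal filling of $S$. The *new* matching is the following filling of $A\cup Q$. For each $o\in O$, choose a set $K_o\subseteq J_o$ of $M$ clients. Match $K_o$ to the slots of $o$ if $o$ is a terminal, and to the slots of $a$ if $o=o_a$.

Let $u_j$ and $v_j$ be the lengths of the old and new edges at client $j$, taken as zero when the edge is absent. Put $e_j=u_j-d_j$ if $j$ has an old edge, and $e_j=0$ otherwise. Then $0\le e_j\le u_j$. Extending the old matching by assigning each remaining client to its nearest facility shows that
$$E(S)\le\sum_j e_j. \tag{3}$$

The multigraph union of the two matchings consists of vertex-disjoint alternating paths and cycles. A slot of $A$ has both edges, a slot of $L$ has only an old edge, and a slot of $Q$ has only a new edge. A path between two slots has an even number of edges. Hence each component contains at most one $L$-slot and at most one $Q$-slot.

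For a component $P$, let $u(P)$ and $v(P)$ be the total lengths of its old and new edges, and put $\delta(P)=v(P)-u(P)$. To *switch* $P$ is to replace its old edges by its new edges. We have
$$\delta(P)\ge0\quad\text{if }P\text{ has no }L\text{-slot}. \tag{4}$$
Indeed, switching such a component and omitting the edge at its $Q$-slot, if any, gives another filling of $S$.

Exactly $M|g|$ paths end at slots of a batch $g$. If $P$ ends at a slot of $o\in g$, put $\rho(P)=\rho_o$. Call $P$ a *supply path from $s$* if its other end is a slot of $s\in L$, and a *free path* otherwise. A supply path from $s$ satisfies
$$d(s,z_g)\le u(P)+v(P)+\rho(P). \tag{5}$$

**Step 2: choosing the facilities to close.** Let $\xi_g\in\{0,\dots,M-1\}$ be the number of supply paths of $g$, reduced modulo $M$. Call $g$ *light* if $0<\xi_g<M/2$. A light batch has at least $M-\xi_g>M/2$ free paths. Let $\phi_g$ be the average of $\delta(P)+\rho(P)$ over its free paths. By (4), $\phi_g\ge0$.

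If light batches exist, give each $s\in L$ one *owner*: a light batch $h$ minimizing $\phi_h+d(z_h,s)$.

For each light $g$, consider its supply paths from facilities that it does not own. Mark $\xi_g$ of them as *borrowed*, or all of them if there are fewer. All other supply paths, including all those of non-light batches, are *direct*. Let $x_{sg}$ be the number of direct paths from $s$ to $g$, so $\sum_gx_{sg}\le M$.

Fix $g$. The vector $(x_{sg})_{s\in L}$ lies in the polytope
$$\Big\{y\in[0,M]^L:\ \sum_sy_s=\sum_sx_{sg}\Big\}.$$
Choose a random vertex $y$ of this polytope with $\mathbb E[y_s]=x_{sg}$ for all $s$, and put $Z_g=\{s:y_s>0\}$. A vertex has at most one coordinate outside $\{0,M\}$, and that coordinate equals $\sum_sx_{sg}\bmod M$. Thus $y$ is integral and $|Z_g|\le|g|$.

We claim that $\Pr[s\in Z_g]\le2x_{sg}/M$ unless $g$ owns $s$. There are three cases.

- If $g$ is not light, every positive $y_s$ is at least $M/2$.
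- If $g$ is light and borrows $\xi_g$ paths, every positive $y_s$ equals $M$.
- Otherwise $x_{sg}=0$, and hence $y_s=0$, for every $s$ that $g$ does not own.

The claim follows. Since $s$ has at most one owner, $q_s\le2+1=3$.

**Step 3: constructing fillings.** Let $P$ contain an $L$-slot that is no longer needed. To *release* $P$, do the following. If $\delta(P)<0$, switch it, omitting the edge at its $Q$-slot if there is one. Otherwise, just delete the edge at its $L$-slot. A release empties that slot, keeps all other slots of $S$ filled, and changes the cost by at most $\min\{0,\delta(P)\}$.

To fill $S-s$, start from the old matching and release all $M$ paths at $s$. To fill $S_g$, start from the old matching and perform three operations.

1. Switch all free paths and all borrowed paths of $g$.

2. Each borrowed path has vacated a slot at some $s$ whose owner $h$ differs from $g$. Refill this slot by switching a free path of $h$ and redirecting the client at that path's $Q$-slot to $s$. For each owner, choose the free paths uniformly without replacement. This is possible because fewer than $M/2$ are needed. The expected cost of one refill is at most $\phi_h+d(z_h,s)\le\phi_g+d(z_g,s)$.

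3. For each $s\in Z_g$, choose $y_s$ of its slots uniformly at random, and move their current clients to the unfilled slots of $g$. These are the slots at the ends of the direct paths of $g$, so the counts agree. Moving a client from $s$ to $o\in g$ adds at most $d(s,z_g)+\rho_o$. At every other slot of $s$, release its path, unless that path was borrowed by $g$. In that case, just delete the current edge at the slot.

The components are vertex-disjoint and none is switched twice. So the result is a filling of $S_g$, and $S_g$ is feasible.

**Step 4: charging components.** Add the expected cost changes of these constructions, with the weights in (2). A non-borrowed path with a slot at $s\in L$ is released with total weight
$$(3-q_s)+\sum_g\Big(\Pr[s\in Z_g]-\frac{x_{sg}}M\Big)\ge2.$$
A borrowed path loses only the term of its own batch, so it is released with total weight at least 1. Each release contributes at most $\min\{0,\delta(P)\}$. Therefore total weight at least $k\ge 0$ contributes at most $k\delta(P)$.

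In operation 3, the expected number of clients moved from $s$ is $x_{sg}$. By (5), these moves are paid for by charging $u(P)+v(P)+2\rho(P)$ to each direct path $P$.

In operation 2, charge the term $d(z_g,s)$ to the borrowed path, again using (5). A light batch has fewer borrowed paths than free paths. So the terms $\phi_g$ are paid for by charging the nonnegative amount $\delta(P)+\rho(P)$ to each free path $P$.

Including operation 1, we obtain the following upper bounds. We omit the argument $P$, and the last row uses (4).

| Component | Operations 1–3, without releases | Releases | Total at most |
|---|---|---|---|
| direct path | $u+v+2\rho$ | $2\delta$ | $3v-u+2\rho$ |
| borrowed path | $\delta+u+v+\rho$ | $\delta$ | $3v-u+\rho$ |
| $L$-slot but no $Q$-slot | $0$ | $\delta$ | $v-u$ |
| free path | $2\delta+\rho$ | $0$ | $2v-u+\rho$ |
| neither kind of slot | $0$ | $0$ | $v-u$ |

**Step 5: charging clients.** Put $\rho_j=\rho_o$ if $j\in K_o$ for a terminal $o$, and $\rho_j=0$ otherwise. By the table, the left side of (2) is at most $\sum_j\chi_j$, where
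$$\chi_j=\begin{cases}3v_j-d_j-e_j+2\rho_j&\text{if the component of }j\text{ has an }L\text{-slot},\\ 2v_j-e_j+\rho_j&\text{otherwise.}\end{cases}$$
The first case uses $u_j=d_j+e_j$, which holds because every client on a path starting at an $L$-slot has an old edge. The second uses $u_j\ge e_j$. Now apply (1).

- If $j\in K_o$ for a terminal $o$, then $v_j=c_j$ and $\rho_j\le c_j+d_j$. So $\chi_j\le4c_j+\rho_o-e_j$.
- If $j\in K_o$ for a proxy $o$, then $\rho_j=0$, $v_j\le c_j+r_o$ and $v_j-d_j\le2c_j$. So $\chi_j\le4c_j+2r_o-e_j$.
- Otherwise $v_j=\rho_j=0$, so $\chi_j\le-e_j$.

Summing over clients and using (3) gives (2). ∎

## 5. Analysis of Stage 1

**Lemma 6.** *The set $S$ at the end of Stage 1 satisfies*
$$102f(S)+102D(S)+9E(S)\le1020F^*+896C^*+9\varepsilon\Phi(S).$$

*Proof.* For an anchor $a$, put $k_a=|O_a|$. Let $C_a$ and $D_a$ be the sums of $c_j$ and $d_j$ over $j\in\bigcup_{o\in O_a}J_o$, and put $W_a=C_a+D_a$. Then $\sum_aC_a=C^*$ and $\sum_aD_a=D(S)$.

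Put $w_o=|J_o|r_o$. Choose the proxy $o_a$ to minimize $w_o$ over $O_a$, taking $o_a=a$ if $a\in O$. By (1),
$$Mr_o\le w_o,\qquad\sum_{j\in J_o}(d_j-c_j)\le w_o,\qquad\sum_{o\in O_a}w_o\le W_a,\qquad w_{o_a}\le\frac{W_a}{k_a}. \tag{6}$$

Call $a$ *small* if $k_a\le68$, and *large* otherwise. A small anchor has the single, possibly empty, batch $O_a-o_a$. For a large anchor, each terminal of $O_a$ forms its own batch. The center of a one-element batch is that element. The center of any other batch is its anchor. Thus $\rho_o\le r_o$, and Lemma 5 applies.

Consider the following weighted test moves.

- **(a)** For each batch $g$, with weight 1: close the random set $Z_g$ and open $g$. If the anchor $a$ of $g$ is small, also replace $a$ by $o_a$.
- **(b)** For each $s\in L$, with weight $3-q_s$: close $s$.
- **(c)** For each anchor $a$ with $k_a=1$ or $k_a>68$, with weight $1/9$: replace $a$ by a nearest member $o'_a$ of $O_a$, taking $o'_a=a$ if $a\in O$.

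Replacing a facility by itself counts as closing and reopening it. Every test move gives a feasible set in the neighborhood searched by Stage 1. The total weight is at most $|O|+3|S|\le4m$. Write $\Delta$ for the weighted sum of expected changes over all test moves. The stopping rule gives
$$102\,\Delta f+13\,\Delta D+\Delta T\ge-\varepsilon\Phi(S). \tag{7}$$

**Opening cost.** Each member of $O$ is opened with total weight at most $10/9$. Each member of $S$ is closed with total weight between $1/9$ and $3$. Therefore
$$\Delta f\le\tfrac{10}9F^*-\tfrac19f(S). \tag{8}$$

**Distances.** Let $j\in J_o$ with $o\in O_a$, and fix a facility $\nu_j\in S$ nearest to $j$. We bound the change in the distance from $j$ to the open set.

- In a type (a) move that opens $o$, or the type (c) move of $a$ when $k_a=1$, the change is at most $c_j-d_j$.
- In the type (c) move of $a$ when $a$ is large, the change is at most $d(a,o'_a)\le r_o\le c_j+d_j$.
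- Every other move keeps $a$ open. By (1), the change is at most $2c_j$ if $\nu_j$ is closed, and at most zero otherwise.

The last case contributes at most $6c_j$ in total. The only members of $O$ not opened by a type (a) move are the proxies of large anchors. For such a proxy, (6) gives $0\le\sum_{j\in J_{o_a}}(c_j-d_j)+W_a/68$. Hence
$$\Delta D\le6C^*+\sum_a\alpha_a, \tag{9}$$
with $\alpha_a$ as in the table below.

**Fillings.** Replacing $a$ by $o\in O_a$ adds at most $Mr_o$ to the cost of a filling. Together with Lemma 5, this gives
$$\Delta T\le4C^*-E(S)+\sum_a\tau_a, \tag{10}$$
with $\tau_a$ as follows.

| Anchor | $\alpha_a$ | $\tau_a$ |
|---|---|---|
| $k_a=1$ | $\frac{10}9(C_a-D_a)$ | $\frac{28}9W_a$ |
| $2\le k_a\le68$ | $C_a-D_a$ | $\frac53W_a$ |
| $k_a>68$ | $C_a-D_a+(\frac1{68}+\frac19)W_a$ | $\frac{19}{9\cdot68}W_a$ |

To verify the last column, collect the terms belonging to $a$ and use (6).

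- If $k_a=1$, they total $(3+\frac19)Mr_{o_a}\le\frac{28}9W_a$.
- If $k_a=2$, the one terminal has $\rho_o=0$, so they total $3Mr_{o_a}\le\frac32W_a$.
- If $3\le k_a\le68$, they total at most $2w_{o_a}+\sum_{o\in O_a}w_o\le\frac53W_a$.
- If $a$ is large, all its terminals have $\rho_o=0$, so they total at most $(2+\frac19)w_{o_a}\le\frac{19}{9\cdot68}W_a$.

In the first row, $13\alpha_a+\tau_a=\frac{158}9C_a-\frac{102}9D_a$. In both other rows,
$$13\alpha_a+\tau_a=13(C_a-D_a)+\tfrac53W_a=\tfrac{132}9C_a-\tfrac{102}9D_a.$$
Substituting (8)–(10) into (7) therefore gives
$$-\varepsilon\Phi(S)\le\tfrac{1020}9F^*+\Big(78+4+\tfrac{158}9\Big)C^*-\tfrac{102}9\big(f(S)+D(S)\big)-E(S).$$
Multiplying by 9 proves the lemma. ∎

**Proof of Theorem 1.** Since $T\le D+E$, we have $\Phi\le102f+102D+9E$. Lemma 6 then gives
$$f(S)+D(S)+\tfrac3{34}E(S)\le\frac{10F^*+\frac{448}{51}C^*}{1-9\varepsilon}\le10.01F^*+8.793C^*.$$
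Apply Lemma 4 with $\lambda=3/34$. Since $2\ln(34/3)<4.856$, the output costs at most $10.01F^*+13.649C^*$. ∎

## 6. General lower bounds

We use two published deterministic polynomial-time algorithms.

**Fact A** (Mahdian, Ye and Zhang [15]). *For metric uncapacitated facility location and fixed $t\ge1$, one can find a solution of cost at most $(1.11+\ln t)F+(1+0.78/t)C$, where $F$ and $C$ are the opening and connection costs of any solution.* With $t=78$, this is at most $6F+1.01C$.

**Fact B** (Bansal, Garg and Gupta [3]). *For every fixed $\eta>0$, metric universal facility location has a $(5+\eta)$-approximation.* In that problem, units of demand are assigned to facilities at metric connection cost. Each facility also pays a nondecreasing function of its load, with infinite values expressing hard capacities.

### 6.1 Well-separated locations

Let $R_i$ be the average distance from $i$ to its $B_i$ nearest clients. Since $|J_o|\ge B_o$, we have $|J_o|R_o\le\sum_{j\in J_o}c_j$.

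Apply Fact A with connection costs $d(i,j)+10R_i$. These are metric: attach each facility to its original position by an edge of length $10R_i$. Let $V_0$ be the resulting open set, $d'_j$ the modified connection cost of $j$, and $D'=\sum_jd'_j$. The optimal LBFL solution has modified connection cost at most $11C^*$, so
$$f(V_0)+D'\le6F^*+11.11C^*. \tag{11}$$

Scan $V_0$ in nondecreasing order of $R_i$. Keep $i$ unless a previously kept facility lies within distance $10R_i$ of it. Let $V$ be the set kept. Each $i\in V_0$ has a representative $\bar i\in V$ with $d(i,\bar i)\le10R_i$ and $R_{\bar i}\le R_i$. In particular, $d(j,V)\le d'_j$.

If $|V|=1$, assign every client to that facility. By (11), this proves Theorem 2 in that case. Otherwise, define for $v\in V$
$$\ell_v=d(v,V-v)>10R_v,\qquad N_v=\{j:d(j,v)<\ell_v/2\}.$$
The open balls of radius $\ell_v/2$ around the points $v\in V$ are disjoint. Also, $v$ is the unique nearest point of $V$ to each client in $N_v$. Considering only the $B_v$ clients nearest to $v$ shows that
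$$\sum_{j\in N_v}\big(h-d(j,v)\big)^+\ge B_v(h-R_v)\qquad(0\le h\le\ell_v/2), \tag{12}$$
where $x^+=\max\{x,0\}$.

Let $j\in N_v$ be served by $i\in V_0$. If $\bar i=v$, then $d'_j\ge10R_v$. Otherwise $d'_j\ge d(j,\bar i)\ge10R_v-d(j,v)$. In both cases $d'_j\ge2(5R_v-d(j,v))^+$. Applying (12) with $h=5R_v$ gives
$$\sum_{v\in V}B_vR_v\le D'/8. \tag{13}$$

### 6.2 A quota problem

A *quota vector* $b$ has integer entries $0\le b_v\le B_v$ for $v\in V$, with $\sum_vb_v\le n$. Give $v$ exactly $b_v$ slots, and let $T(b)$ be the minimum cost of matching all slots to distinct clients.

Put $g_v(B_v)=0$. For $0\le k<B_v$, let $g_v(k)$ be the minimum of $B_v\ell_v$ and all values
$$f_i+B_v\,d(i,v)\qquad\text{with } i\in\mathcal F,\quad d(i,v)<\ell_v/2,\quad B_i\le k. \tag{14}$$
Then $g_v$ is nonincreasing and $g_v(0)=B_v\ell_v$. Let $G(b)=\sum_vg_v(b_v)$ and $U=\min_b\,[G(b)+T(b)]$.

**Lemma 7.** $U\le F^*+3C^*+D'/4$.

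*Proof.* Put $h_v=\min\{d(v,O),\ell_v/2\}$. If $h_v=\ell_v/2$, set $b_v=0$, at cost $g_v(0)=2B_vh_v$.

Otherwise, let $o\in O$ be nearest to $v$, and set $b_v=\min\{B_v,B_o\}$. Then $g_v(b_v)\le f_o+B_vh_v$. Filling the slots of $v$ from $J_o$ costs at most $\sum_{j\in J_o}c_j+B_vh_v$. Different locations use different facilities $o$, because their balls are disjoint. Hence
$$U\le F^*+C^*+2\sum_vB_vh_v.$$
Since $c_j\ge(h_v-d(j,v))^+$, inequality (12) gives $B_vh_v\le B_vR_v+\sum_{j\in N_v}c_j$. Now apply (13). ∎

**Lemma 8.** *One can find a quota vector with $G(b)+\frac83T(b)\le6.7U$ in polynomial time.*

*Proof.* Build an instance of universal facility location. At each $v\in V$, put $B_v$ units of demand and a facility of capacity $B_v$ that costs $g_v(B_v-x)$ at load $x$. At each original client, put a free facility of capacity one. Every quota vector gives a solution of cost $G(b)+T(b)$.

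Conversely, suppose the facility at $v$ serves a unit of another location. By its capacity, some unit of $v$ is served by another facility. Exchanging these two assignments preserves all loads and does not increase the connection cost. After repeating this, each facility at $v$ serves only its own location, with some load $x_v$. Then $b_v=B_v-x_v$ defines a quota vector of no greater cost. So Fact B gives $b$ with $G(b)+T(b)\le5.01U$.

Next we use the standard argument for add moves (see [14]). While lowering a single quota, by any amount, reduces $G+T$ by more than $(G+T)/(1000|V|)$, do so. This takes polynomial time.

Let $b$ be the result, let $b^*$ be optimal, and let $b'=\min\{b,b^*\}$ coordinatewise. Let $b^v$ be $b$ with coordinate $v$ lowered to $b'_v$. Superimpose optimal matchings for $b$ and $b'$, viewing the slots of $b'$ as a subset of those of $b$. As in Step 1 of Lemma 5, each component contains at most one removed slot, and switching a component with none cannot reduce the cost. Switching the components of the removed slots at $v$ gives a matching for $b^v$. Thus
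$$\sum_v[T(b^v)-T(b)]\le T(b')-T(b)\le T(b^*)-T(b).$$
Also $\sum_v[G(b^v)-G(b)]\le G(b^*)$. The stopping rule now gives $T(b)\le U+5.01U/1000\le1.006U$. Therefore
$$G(b)+\tfrac83T(b)\le\big(5.01+\tfrac53\cdot1.006\big)U\le6.7U.\qquad∎$$

### 6.3 From quotas to a solution

**Lemma 9.** *From any quota vector $b$, one can construct in polynomial time an LBFL solution of cost at most $f(V)+D'+G(b)+\frac83T(b)$.*

*Proof.* Whenever $g_v(b_v)=B_v\ell_v$, reset $b_v$ to zero. This increases neither $G$ nor $T$. Call $v$ *active* if $b_v>0$.

Take an optimal matching for $b$. Move each matched client to its matched location, and every other client to its nearest location in $V$. This costs at most $T(b)+D'$. We will move some clients further. By the triangle inequality, the total movement bounds the final connection cost. The term $f(V)$ pays for all facilities opened in $V$.

Draw an arc from each inactive location to its nearest other location, breaking ties by a fixed order on unordered pairs. Every directed cycle then has length two. In each cycle $\{v,v'\}$, labeled so that $B_v\le B_{v'}$, delete the arc leaving $v$. Call $v$ *special*, with *partner* $v'$. We obtain a forest directed toward its roots, and each root is active or special.

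*Non-roots.* Process these from the leaves upward. If $v$ holds at least $B_v$ clients, open it. Otherwise, move its clients to its parent, at cost at most $B_v\ell_v=g_v(0)$.

*Special roots.* If $v$ holds at least $B_v$ clients, open it. Otherwise, if its partner $v'$ is open, move the clients there, at cost at most $g_v(0)$.

In the remaining case, put $\ell=\ell_v=\ell_{v'}$. For $x\in\{v,v'\}$ and $j\in N_x$, define the weight $\omega_j=1-2d(j,x)/\ell\in(0,1]$. By (12) with $h=\ell/2$, the clients of $N_x$ have total weight at least $B_x(1-2R_x/\ell)\ge\frac45B_x$. So $N_v\cup N_{v'}$ has total weight at least $\frac85B_v$.

All unmatched clients of $N_v\cup N_{v'}$ are now at $v$, so there are fewer than $B_v$ of them. Its matched clients therefore have weight at least $\frac35B_v$. In particular, an active location exists.

Let $H\ge\ell$ be the distance from $\{v,v'\}$ to the nearest active location. Move the clients at $v$ to that location, at cost at most $g_v(0)+B_vH$. Each matched $j\in N_x$ has a matching edge of length at least $H-d(j,x)\ge\omega_jH$. Hence $B_vH$ is at most $\frac53$ times the matching cost of the clients in $N_v\cup N_{v'}$. These sets are disjoint for different special roots, so the terms $B_vH$ total at most $\frac53T(b)$.

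*Active roots.* Each active $v$ still holds at least $b_v$ clients. If it holds at least $B_v$, open it. Otherwise $g_v(b_v)$ is attained by a facility $i$ in (14). Open $i$ and move the clients there. This meets the lower bound of $i$ and costs at most $g_v(b_v)$, including $f_i$. These facilities are distinct from all others opened, because the balls are disjoint.

Every client is now assigned, and every open facility meets its lower bound. Each $g_v(b_v)$ was charged at most once, which gives the stated cost. ∎

**Proof of Theorem 2.** By Lemmas 7–9 and (11), the solution costs at most
$$\begin{aligned}
f(V)+D'+6.7\big(F^*+3C^*+D'/4\big)&\le2.675\big(f(V_0)+D'\big)+6.7F^*+20.1C^*\\
&\le22.75F^*+49.82C^*.\qquad∎
\end{aligned}$$
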